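# On the extension of complexity one spaces to hypersemitoric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every four-dimensional Hamiltonian $S^1$-space extends to a hypersemitoric system, that is, to an integrable system whose singularities are nondegenerate or parabolic. We show that the analogous statement for torus actions of complexity one fails from dimension six on, and we give necessary and sufficient conditions for such an extension in every dimension. A finite graph must be bipartite, and two sphere bundles must have sections with prescribed behavior at infinity. In dimension six, and for projective manifolds of any dimension, the graph alone decides. Examples show that none of the three conditions can be dropped.

## 1. Introduction

An integrable system on a $2n$-dimensional symplectic manifold consists of $n$ Poisson commuting functions that are independent almost everywhere. Many such systems have a torus symmetry, which ties the subject to the theory of Hamiltonian group actions. If the torus has dimension $n$, the system is toric and is classified by its Delzant polytope [De]. If it has dimension $n-1$, the action is called a *complexity one space*. These spaces were classified by Karshon [Ka] in dimension four, and by Karshon & Tolman [KT14] in any dimension when all reduced spaces are surfaces.

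The moment map $\Phi$ of a complexity one space is one function short of an integrable system. The missing function $H$ always exists if its singularities may be arbitrary, so the question is how mild they can be made. In dimension four, Karshon [Ka] determined when $(\Phi,H)$ can be toric. Hohloch & Palmer [HP] then proved that $(\Phi,H)$ can always be *hypersemitoric*, and that degenerate points are sometimes unavoidable. Their theorem singles out hypersemitoric systems as the class to study after the semitoric systems of Pelayo & Vũ Ngọc [PV]. It is also a motivation for the affine invariant of Efstathiou & Hohloch & Santos [EHS].

The proof in [HP] rests on Karshon's minimal models and is confined to dimension four. Lifting problems in higher dimensions are among the directions proposed by Palmer [Pa, Section 7.4.2]. Sepe & Tolman [ST1, ST2] studied the connectedness of fibers of systems extending a complexity one space. Toric extensions were studied by Liu & Palmer & Tolman (see [Li1]) and by Liu [Li2], and a 2-coloring condition on exceptional orbits already appears in that work.

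In this paper we determine, in every dimension, which complexity one spaces extend to a hypersemitoric system. In higher dimensions a parabolic point is understood to be the product of the usual one with a nondegenerate or regular point (Definition 2.1).

### 1.1. Our results

Let $(M,\omega,\Phi)$ be a compact complexity one space for the torus $T$. The isotropy weights at a point satisfy one linear relation, whose coefficients form an integer vector $\xi$. We call the point *ordinary* if $\sum|\xi_j|=1$, *short* if $\xi$ has entries of both signs, and *exceptional* otherwise. The answer involves three objects.

- Exceptional points accumulate at a short point along at most two *branches*. The graph $\Gamma$ has a vertex for each connected component of the set of exceptional points. Two vertices are joined by an edge, possibly a loop, if they contain the two branches at some short point.
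- On the set $S_2$ of short points with $\sum|\xi_j|=2$, two weights coincide. The traceless Hermitian forms on their weight space form a rank three bundle $W$ over $S_2/T$.
- The orbit space $B$ of the ordinary points is foliated by the reduced surfaces. We write $V$ for their tangent bundle.

**Theorem 1.1.** *A compact complexity one space extends to a hypersemitoric system if and only if the following can be chosen successively:*

- **(I)** *a proper 2-coloring of $\Gamma$;*
- **(II)** *a nowhere vanishing section of $W$, whose form outside a compact set is dictated by* (I);
- **(III)** *a nowhere vanishing section of $\mathbb R\oplus V\oplus V$, whose form outside a compact set is dictated by* (I) *and* (II).

The boundary conditions are given in Definitions 4.3 and 5.1. Conditions (II) and (III) are standard problems of obstruction theory. In the most important cases they can always be solved.

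**Theorem 1.2.** *Suppose that one of the following holds:*

1. $\dim M\le 6$;
2. *$\dim M=8$, and some fiber of $\Phi$ over the boundary of $\Phi(M)$ contains more than one orbit;*
3. *$M$ is a smooth projective variety of any dimension, the action is algebraic and $\omega$ is Kähler.*

*Then $M$ extends to a hypersemitoric system if and only if $\Gamma$ is bipartite.*

In dimension four $\Gamma$ is always bipartite, so this contains the theorem of Hohloch & Palmer. Beyond that dimension all three conditions matter.

**Theorem 1.3.** *The following complexity one spaces have no hypersemitoric extension:*

1. *the Fano threefold $\{x_0^2y_0+x_1^2y_1+x_2^2y_2=0\}\subset\mathbb{CP}^2\times\mathbb{CP}^2$ and the Grassmannian $\mathrm{Gr}_2(\mathbb C^4)$, for which* (I) *fails;*
2. *a $\mathbb{CP}^1$-bundle over $\mathbb{CP}^3$, for which* (I) *and* (II) *can be solved but* (III) *cannot;*
3. *a $\mathbb{CP}^2$-bundle over $\mathbb{CP}^3$, for which* (I) *can be solved but* (II) *cannot.*

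*Conditions* (I), (III) *and* (II) *cannot fail in dimensions below $6$, $8$ and $10$, respectively.*

The proof of Theorem 1.1 goes as follows.

- We regard $H$ as a family of functions on the reduced spaces, as suggested in [HP] for dimension four.
- At a short point, $H$ must have maxima along one branch and minima along the other. This leads to (I) and (II).
- On $B$ we use the framed function theorem of Igusa [Ig87] and Lurie, in the form proved by Eliashberg & Mishachev [EM12]. It requires a trivialization of $V$ along the maxima, which need not exist.
- Condition (III) allows us to close up the locus where the trivialization fails. Gromov's theorem on directed embeddings then makes it possible to realize that locus by maxima.

Condition (III) is in the spirit of the $h$-principle for generalized Morse functions [Ig84, EM00]. We do not address whether the extension can be made simple in the sense of [EHS].

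### 1.2. Structure of the paper

- In Section 2 we fix definitions and state the results that we quote.
- In Section 3 we describe the singularities of an extension.
- In Section 4 we treat (I) and (II) and give the examples in Theorem 1.3(1).
- In Section 5 we treat (III) and prove Theorem 1.1 and the first two cases of Theorem 1.2.
- In Section 6 we prove the projective case.
- In Section 7 we construct the remaining examples.

## 2. Preliminaries

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\ge4$. A torus $T$ of dimension $n-1$ acts effectively on it with moment map $\Phi$. The letter $H$ denotes a smooth $T$-invariant function.

### 2.1. Hypersemitoric systems

Let $p$ be a singular point of a map $F=(f_1,\dots,f_n)$ with Poisson commuting components, and let $L$ be the span of their Hamiltonian vector fields at $p$. Consider the linear combinations of the $f_i$ that are critical at $p$. The point is *nondegenerate* if their Hessians span a Cartan subalgebra of the quadratic forms on $L^\perp/L$. It then has a *linear model*, which is a product of regular, elliptic, hyperbolic and focus-focus blocks [BF]. We call $p$ *elliptic* if only regular and elliptic blocks occur.

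**Definition 2.1.** A point is *parabolic* if smooth changes of coordinates in the source and the target bring $F$ to the form
$$(x^3+tx+y^2,\ t,\ q):\mathbb R^4\times\mathbb R^{2n-4}\to\mathbb R^n ,$$
where $(x,y,t,\theta)$ are the coordinates on $\mathbb R^4$ and $q$ is a linear model. An integrable system $(\Phi,H)$ is a *hypersemitoric extension* of $M$ if each of its singular points is nondegenerate or parabolic.

For $n=2$ this is the smooth normal form of a parabolic point [EHS, Section 3.1], so we recover the definition of [HP].

On $T^*(S^1)^r\times\mathbb C^k$, with $r+k=n$, we use coordinates $(\theta,I,z)$. We put $b_j=|z_j|^2/2$ and $a=(I,b)$.

**Theorem 2.2** (Eliasson [El], Dufour & Molino [DM]). *A compact orbit of elliptic points of rank $r$ has a neighborhood symplectomorphic to a neighborhood of $\{a=0\}$, in such a way that $F$ is the composition of $a$ with a local diffeomorphism of $\mathbb R^n$.*

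### 2.2. Toric charts

The local normal form for Hamiltonian actions (see [KT01]) can be stated as follows. Each orbit $T\cdot p$ has a neighborhood equivariantly symplectomorphic to $\{|I|,|z_j|<\delta\}\subset T^*(S^1)^r\times\mathbb C^k$. Here $T$ acts as the subtorus of $(S^1)^n$ annihilated by a primitive vector
$$\nu=(\eta,\xi)\in\mathbb Z^r\times\mathbb Z^k,\qquad \xi\neq0 .$$
We call this a *toric chart* at $p$. Up to a constant, $\Phi$ is the class of $a$ in $\mathbb R^n/\mathbb R\nu$.

The stabilizer $G$ of $p$ is the kernel of $\lambda\mapsto\lambda^\xi$ on $(S^1)^k$, and $\mathbb C^k$ is the symplectic slice $N_p=\ker d\Phi_p/T_p(T\cdot p)$. Thus $\xi$ generates the relations among the weights of $N_p$, and $p$ determines it up to order and sign. We write $\xi=\xi^+-\xi^-$ with $\xi^\pm\ge0$ of disjoint supports, and $d=|\xi|=\sum|\xi_j|$. The point $p$ is ordinary exactly when $G$ fixes a nonzero vector of $N_p$.

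Let $E$ and $S$ be the sets of exceptional and short points, and put
$$X=E\cup S,\qquad X'=X\setminus S_2 .$$
For a point of a toric chart, let $J=\{j: z_j=0\}$. If the restriction $\xi_J$ vanishes, the point is ordinary. Otherwise, polar coordinates on the remaining $z_j$ give a toric chart at that point with the same $\nu$, and the vector of the point is $\xi_J$. In particular $X$, $X'$ and $S$ are compact.

In a chart, a fiber of $\Phi$ is the preimage under $a$ of a segment parallel to $\nu$, and it meets $X$ only over the endpoints. So each fiber contains only finitely many orbits of $X$. At a short point the segment is a point. Since the fibers of $\Phi$ are connected [At], the fiber of a short point is a single orbit.

### 2.3. The ordinary part

Suppose $\xi=(1,0,\dots,0)$. Replace $z_1$ by $w=e^{i\eta\cdot\theta}z_1$ and $I$ by $I-\eta b_1$. By Schwarz's theorem on smooth invariants [Sc],
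$$\Phi=(I,b_2,\dots,b_k),\qquad H=f(\Phi,w)\tag{2.1}$$
with $f$ smooth. Hence $B=(M\setminus X)/T$ is a connected manifold with corners of dimension $n+1$, on which $\Phi$ is a submersion. We call its fibers *leaves*. Their tangent bundle $V$ is an oriented plane bundle. Complements of compact subsets of $B$ correspond to punctured neighborhoods of $X$.

Fix a metric on $V$, and let $\nabla$ and $\Delta$ be the gradient and the Laplacian of the leaves. Critical points of a function on $B$ are always those of its restrictions to the leaves. By *maxima* and *minima* we mean nondegenerate ones. A critical point is of *type $A_2$* if the Hessian has rank one and the cubic term does not vanish on its kernel. An *Igusa function* is a function all of whose critical points are nondegenerate or of type $A_2$.

### 2.4. Two flexibility theorems

**Theorem 2.3** (Eliashberg & Mishachev [EM12, Theorem 1.1.1]). *Let $A$ be a closed subset of a foliated manifold. Every framed leafwise Igusa function defined near $A$ agrees near $A$ with a framed leafwise Igusa function on the whole manifold.*

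We apply this only when the leaves are oriented surfaces and the given function has no critical points other than maxima and minima. A framing is then an orthonormal frame of $V$ along the maxima. It exists as soon as $V$ has a nowhere vanishing section there.

**Theorem 2.4** (Gromov [Gr, Section 2.4.5]; see [EM02, Theorem 4.4.1] and its relative version). *Let $Q\subset P\subset Z$ be submanifolds with $\dim Q<\dim P<\dim Z$, and let $Q$ be closed in $Z$. Let $G_t\subset TZ|_Q$ be a homotopy of subbundles with $G_0=TP|_Q$ that is stationary near a closed set $A\subset Z$. Then there is an arbitrarily $C^0$-small isotopy $\psi_t$ of $Z$, fixed near $A$, such that $d\psi_1(T_xP)$ is arbitrarily close to $G_1(x)$ for all $x\in Q$.*

For noncompact $Q$, closeness is measured by a positive function. This case follows from the compact relative case by exhaustion.

## 3. Structure of the singularities

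### 3.1. The reduced Hessian

Let $p\in X$. Since $G$ fixes no nonzero vector of $N_p$, we have $dH_p=\lambda\cdot d\Phi_p$ for some $\lambda\in\mathfrak t$. The quadratic part of $H-\lambda\cdot\Phi$ is a $G$-invariant form on $N_p$. It is well defined modulo the components of the moment map of $G$ on $N_p$. We denote the quotient space by $W_p$ and the class by $q_p(H)\in W_p$. The class is linear in $H$, and
$$q_p(\chi(\Phi)H)=\chi(\Phi(p))\,q_p(H)\tag{3.1}$$
for every smooth function $\chi$.

A monomial $z^m\bar z^{m'}$ is $G$-invariant exactly when $m-m'\in\mathbb Z\xi$. So each class has a representative
$$\sum c_jb_j+\operatorname{Re}\big(\beta z^{\xi^+}\bar z^{\xi^-}\big),\qquad \beta=0\text{ if }d\ge3,$$
and $\alpha=\sum c_j\xi_j$ and $\beta$ are coordinates on $W_p$. Suppose that $H=h(a)$ in a toric chart. Then $\lambda$ is a vector with $\lambda\cdot\nu=0$ whose first $r$ entries are $\partial_Ih(0)$, and we obtain
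$$\alpha=\partial_\nu h(0),\qquad\beta=0.\tag{3.2}$$

Over $S_2/T$ the spaces $W_p$ form the bundle $W$ of the introduction. We call the eigenline of the larger eigenvalue of a nonzero element of $W$ its *maximal line*.

**Lemma 3.1.**

1. *If $p$ is short, it is nondegenerate if and only if $q_p(H)\ne0$, and it is then elliptic.*
2. *If $p$ is exceptional, it is nondegenerate if and only if the restriction of $q_p(H)$ to the cone $Z_p=\{z\neq0: b\in\mathbb R\xi\}$ is positive, is negative, or takes both signs. It is elliptic exactly in the first two cases.*

In these three cases we call the exceptional point a *minimum*, a *maximum* and a *saddle*.

*Proof.* The relevant Hessians are spanned by $q_p(H)$ and the forms $\sum c_jb_j$ with $\sum c_j\xi_j=0$. If $d\geq3$, they span all diagonal forms when $\alpha\ne0$, and a space of dimension $k-1$ otherwise. If $p\in S_2$, the same applies after a unitary change of the two coordinates with $\xi_j\neq0$.

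The remaining cases are $\xi=(2,0,\dots,0)$ and $\xi=(1,1,0,\dots,0)$. Put $\rho=|z_1|^2$ in the first and $\rho=(|z_1|^2+|z_2|^2)/2$ in the second. The forms $A\rho+\operatorname{Re}(\beta z^\xi)$ represent $W_p$ and constitute a copy of $\mathfrak{sl}(2,\mathbb R)$. Such a form is elliptic for $|A|>|\beta|$ and nilpotent for $|A|=|\beta|$. For $|A|<|\beta|$ it gives a hyperbolic or a focus-focus block. Since $\rho=|z^\xi|$ on $Z_p$, the claim follows. ∎

### 3.2. Neighborhoods of nondegenerate points

**Lemma 3.2.** *Let $p\in X$ be elliptic for $(\Phi,H)$. Then there is a toric chart at $p$ in which $H=h(a)$ with $\partial_\nu h>0$. All singular points in this chart are elliptic. A point of the chart that is not short is noncritical if $\xi_J=0$. Otherwise it is a minimum if $\xi_J\ge0$ and a maximum if $\xi_J\le0$.*

We call such a chart an *$H$-chart*.

*Proof.* The rank at $p$ equals $\dim T\cdot p$, so Theorem 2.2 applies to this orbit. The components of $\Phi$ are functions of $a$ with periodic flows. Their derivatives are therefore integral, hence constant. So $T$ acts as a subtorus of $(S^1)^n$, and we have a toric chart. Since $(\Phi,H)$ is a local diffeomorphism of $a$, we have $\partial_\nu h\neq0$, and we choose the sign of $\nu$ accordingly. The remaining statements follow from (2.1) and (3.2). ∎

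**Lemma 3.3.** *Near a saddle, every point of $X$ is a saddle and no ordinary point is critical.*

*Proof.* Let $\rho$ be as above and let $\zeta=e^{i\eta\cdot\theta}z^\xi$. By [Sc], $H=h(\Phi,\rho,\zeta)$ with $h$ smooth. In the chart $X=\{\rho=0\}$, and the saddle condition reads $|\partial_\rho h|<|\nabla_\zeta h|$. This inequality persists nearby.

The leaves are open subsets of the quadrics $\rho^2-|\zeta|^2=\mathrm{const}\ge0$ with $\rho>0$. At a critical point, $(\partial_\rho h,\nabla_\zeta h)$ is proportional to $(\rho,-\zeta)$, which forces the opposite inequality. ∎

**Lemma 3.4.** *Let $H_t$, $t\in[0,1]$, be a smooth family of invariant functions, all elliptic along a compact invariant set $K\subset X$. Then $K$ has a neighborhood in which, for all $t$, all singular points are elliptic and all ordinary critical points are maxima or minima.*

*Proof.* Extend the family slightly beyond $[0,1]$. Consider $M\times T^*S^1$ with the action of $T\times S^1$ and the function $H_I$, where $I$ is the new action variable. Its reduced Hessian at $(p,\theta,t)$ is $q_p(H_t)$. Apply Lemma 3.2 and use compactness. ∎

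### 3.3. Parabolic singularities

**Lemma 3.5.**

1. *An ordinary point is a degenerate singular point of $(\Phi,H)$ if and only if it is a degenerate critical point of $H$ on $B$.*
2. *Every parabolic point is ordinary and of type $A_2$.*
3. *A point of type $A_2$ is parabolic if $\nabla H$, restricted to the stratum of $B$ through that point, is transverse to zero there.*

*Proof.* Statement (1) is read off from (2.1).

For (2) we use the intrinsic derivatives of $F=(\Phi,H)$ at $p$. Take the linear combinations of components that are critical at $p$, and restrict their Hessians to $\ker dF_p$. Let $R$ be the common radical of these forms. For $v\in R$ there is a curve $\gamma$ with velocity $v$ and $F(\gamma(s))=F(p)+O(s^3)$. The coefficient of $s^3$ has a class $\kappa(v)\in\operatorname{coker}dF_p$ that depends only on $v$. Both $R$ and $\kappa$ are invariant under changes of coordinates in the source and the target.

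In the model of Definition 2.1, $\dim R=\operatorname{rank}dF_p+1$, and $\kappa$ is a nonzero vector times the cube of the linear form $x$. The stabilizer $G$ preserves $F$, so it preserves $R$ and this linear form. The form vanishes on $T_p(T\cdot p)\subset R$, and $R\subset\ker d\Phi_p$. Thus $G$ fixes a nonzero vector of $N_p$, and $p$ is ordinary.

In the coordinates (2.1), a noncritical point has $\dim R=\operatorname{rank}dF_p$. At a critical point, $R$ is the sum of $T_p(T\cdot p)$ and the kernel of the leafwise Hessian, and $\kappa$ is the cubic term on that kernel. This proves (2).

For (3), the versal unfolding of the $A_2$ singularity [AGV] gives coordinates $(x,y)$ on the leaves, depending smoothly on $\Phi$, in which
$$f=g(\Phi)\pm\big(x^3+t(\Phi)x+y^2\big).$$
The stratum is $\{b_2=\dots=b_k=0\}$, so the hypothesis says that $\partial t/\partial I_i\ne0$ for some $i$. Replace $I_i$ by $t$ in the source and in the target. This gives the model of Definition 2.1, with $q$ formed by the other components of $I$ and by $b_2,\dots,b_k$. ∎

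## 4. The extension near the short and exceptional points

### 4.1. The graph

In a toric chart at a short point $p$, the exceptional points form two sets, both open in $E$:
$$E^\pm=\Big\{z^{\xi^\mp}\ne0,\ \ \sum_{j:\,z_j=0}\xi^\pm_j\ge2\Big\}.$$
The set $E^\pm$ is nonempty exactly when $|\xi^\pm|\ge2$. It then has $p$ in its closure, and it is connected, as one sees by scaling to zero the coordinates with $\xi_j^\mp=0$. The nonempty sets $E^\pm$ are the *branches* at $p$. A short point has no branch exactly when it lies in $S_2$.

If $d\ge3$, the coordinate lines with $\xi_j\neq0$ are distinct isotypic components of $N_p$. The stabilizers of points of $E^\pm$ act trivially on the lines with $\xi_j^\mp\ne0$, but not on all the lines with $\xi_j^\pm\neq0$. So the sign of $\xi$ on these lines determines which branch is $E^+$, independently of the chart.

A proper 2-coloring of $\Gamma$ is the same as a locally constant function $c:E\to\{\min,\max\}$ that takes different values on the two branches at any short point with two branches.

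**Proposition 4.1.** *Let $(\Phi,H)$ be nondegenerate along $X$, as is the case for a hypersemitoric extension. Then the set of saddles is compact and open in $X$. Coloring maxima by $\max$, and minima and saddles by $\min$, gives a proper coloring of $\Gamma$.*

*Proof.* Hypersemitoric extensions are nondegenerate along $X$ by Lemma 3.5(2). By Lemmas 3.2 and 3.3, the type of an exceptional point is locally constant on $E$. Short points are elliptic by Lemma 3.1. In an $H$-chart at a short point, $E^+$ consists of minima and $E^-$ of maxima. ∎

### 4.2. Functions that are elliptic along $X$

**Proposition 4.2.** *For each proper coloring $c$ there is an invariant function $H_c$ that is elliptic along $X'$ and induces $c$. The set of such functions is convex.*

*Proof.* Call a toric chart at $p\in X'$ *adapted* if its exceptional points with $\xi_J\geq0$ have color $\min$ and those with $\xi_J\le0$ have color $\max$. As $c$ is proper, exactly one of the two signs of $\nu$ makes a given chart adapted.

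Define an open convex cone $C_p\subset W_p$ as follows. If $p$ is exceptional, $C_p$ consists of the classes that are positive on $Z_p$ if $c(p)=\min$, and of those that are negative on $Z_p$ if $c(p)=\max$. If $p$ is short, $C_p=\{\alpha>0\}$ in an adapted chart. By Lemmas 3.1 and 3.2, a function $H$ is elliptic along $X'$ and induces $c$ exactly when $q_p(H)\in C_p$ for all $p\in X'$. This gives convexity.

In an adapted chart take a linear function $\mu$ of $a$ with $\partial_\nu\mu>0$. By (3.2), $q_p(\mu)\in C_p$ at every point $p\in X'$ of the chart.

Now fix $v\in\Phi(M)$. The set $\Phi^{-1}(v)\cap X'$ consists of finitely many orbits. Choose an invariant function $H_v$ on $M$ that agrees with such a $\mu$ near each of them. By compactness, $q_p(H_v)\in C_p$ for all $p\in X'$ over some neighborhood $U_v$ of $v$. Take a finite partition of unity $\chi_v$ subordinate to the $U_v$. By (3.1), $H_c=\sum\chi_v(\Phi)H_v$ has the required property. ∎

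Fix one function $H_c$ for each $c$. By Lemma 3.2, the section $q(H_c)$ of $W$ does not vanish outside a compact subset of $S_2/T$.

**Definition 4.3.** A *solution of* (II) for the coloring $c$ is a smooth nowhere vanishing section of $W$ that equals $q(H_c)$ outside a compact set.

**Proposition 4.4.** *For each solution $w$ of* (II) *there is an invariant function $H_0$ that equals $H_c$ near $X'$ and has $q(H_0)=w$ on $S_2$. It is elliptic along $X$, and unique up to homotopy through functions elliptic along $X$. Every function elliptic along $X$ is homotopic in this sense to one of these.*

*Proof.* In a toric chart at a point of $S_2$, the bundle $W$ is framed by the classes of $b_1-b_2$ and of the real and imaginary parts of $e^{i\eta\cdot\theta}z_1\bar z_2$. Functions on $S_2/T$ are locally functions of $\Phi$. Since short fibers are single orbits, the chart contains the full preimage of a neighborhood of the corresponding value of $\Phi$. By (3.1) and a partition of unity, the compactly supported section $w-q(H_c)$ equals $q(u)$ for an invariant function $u$ vanishing near $X'$. Put $H_0=H_c+u$. Any two choices are linearly homotopic.

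Conversely, let $H$ be elliptic along $X$ and induce $c$. By Proposition 4.2 and Lemma 3.4, all the functions $(1-t)H+tH_c$ are elliptic on a common neighborhood $U$ of $X'$ in $X$. The compact sets $\Phi(X')$ and $\Phi(X\setminus U)$ are disjoint. Choose $0\le\chi\le1$ equal to $1$ near the first and to $0$ near the second. Then $H+t\chi(\Phi)(H_c-H)$ is elliptic along $X$ for all $t\in[0,1]$, and for $t=1$ it equals $H_c$ near $X'$. ∎

### 4.3. Examples

In the complex examples below, $\xi$ can be read off from any equivariant holomorphic coordinates, because the complex structure is compatible with $\omega$.

**Example 4.5** (dimension four). For $n=2$, the toric charts show that $E/T$ is locally an interval or a point, and that $\Phi$ is locally injective on it. So $\Phi$ is injective on each component of $E/T$. The two branches at a short point have overlapping images, so they lie in different components. There are at most two short points, namely isolated extrema of $\Phi$. Thus $\Gamma$ has no loop and at most two edges, and it is bipartite.

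**Example 4.6.** For $m\ge1$ let
$$M_m=\{x_0^my_0+x_1^my_1+x_2^my_2=0\}\subset\mathbb{CP}^2\times\mathbb{CP}^2 .$$
The torus $(S^1)^3/S^1$ acts by $x_i\mapsto t_ix_i$, $y_i\mapsto t_i^{-m}y_i$. We use any invariant Kähler form.

At the fixed point $x_0=y_1=1$ we have coordinates $(x_1,x_2,y_2)$, with $\xi=(-m,m,1)$. Up to symmetry, these coordinate charts cover $M_m$. For $m=1$ we get the flag manifold, and $\Gamma$ has no edges.

Let $m\ge2$. Let $D_i$ be the set where $x_i$ is the only vanishing homogeneous coordinate. It is a copy of $(\mathbb C^*)^2$ and consists of exceptional points with stabilizer $\mathbb Z_m$. One branch at the fixed point above meets $D_1$ and the other meets $D_2$. By symmetry, $\Gamma$ contains a closed walk of length three, so (I) fails. The case $m=2$ is the Fano threefold of Theorem 1.3.

The product of $M_2$ with toric spheres has the same graph. So there are spaces without a hypersemitoric extension in every even dimension at least six.

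**Example 4.7.** The Grassmannian $\mathrm{Gr}_2(\mathbb C^4)$ is the quadric $\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\mathbb{CP}^5$, with the action of its maximal torus. At the fixed point $x_0=1$ the coordinates $(x_1,y_1,x_2,y_2)$ have $\xi=(1,1,-1,-1)$. Let $D_i\cong(\mathbb C^*)^2$ be the set where exactly $x_i$ and $y_i$ vanish. The two branches meet $D_1$ and $D_2$, and again (I) fails.

## 5. The extension over the ordinary part

### 5.1. The third condition

Let $H_0$ be elliptic along $X$. By Lemma 3.2, the section
$$\sigma(H_0)=(\Delta H_0,\nabla H_0,0)$$
of $\mathbb R\oplus V\oplus V$ does not vanish outside a compact subset of $B$.

**Definition 5.1.** A *solution of* (III) for $H_0$ is a continuous nowhere vanishing section of $\mathbb R\oplus V\oplus V$ over $B$ that equals $\sigma(H_0)$ outside a compact set.

A homotopy of nowhere vanishing sections, defined outside a compact set, can be inserted with a cutoff function. By Lemma 3.4, solvability of (III) therefore depends only on the homotopy class of $H_0$ among functions elliptic along $X$. By Proposition 4.4, it depends only on the choices in (I) and (II). So Theorem 1.1 follows from Propositions 5.2 and 5.3 below.

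### 5.2. Necessity

**Proposition 5.2.** *If $M$ has a hypersemitoric extension, then* (III) *has a solution for some function $H_0$ that is elliptic along $X$.*

*Proof.* Let $(\Phi,H)$ be hypersemitoric. By Lemma 3.5, $H$ is an Igusa function on $B$. Let $\varepsilon:B\to\mathbb R$ be the larger eigenvalue of its leafwise Hessian.

The set $\{\nabla H=0,\ \varepsilon=0\}$ consists of points of type $A_2$, and it is compact by Lemmas 3.2 and 3.3. At each of its points, take the unit vector in the kernel of the Hessian on which the cubic term is positive. This is a continuous section of $V$. Extend it to a compactly supported section $v$ over $B$. Then
$$s=(\varepsilon,\nabla H,v)$$
vanishes nowhere.

Let $K$ be the set of saddles and $c$ the coloring from Proposition 4.1. Let $H_0$ equal $H_c$ near $K$ and $H$ near $X\setminus K$. It is elliptic along $X$.

Near $X\setminus K$, the functions $\varepsilon$ and $\Delta H$ have the same sign at each critical point, so $s$ is linearly homotopic to $\sigma(H_0)$. Near $K$ we have $\nabla H\ne0$ by Lemma 3.3, while all critical points of $H_0$ are minima. So there both $s$ and $\sigma(H_0)$ are linearly homotopic to $(1,0,0)$. None of these homotopies has a zero, and hence (III) has a solution. ∎

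### 5.3. Sufficiency

**Proposition 5.3.** *If $H_0$ is elliptic along $X$ and* (III) *has a solution for $H_0$, then there is a hypersemitoric extension $(\Phi,H)$ with $H=H_0$ near $X$.*

*Proof.* Let $s=(s_0,s_1,s_2)$ be a solution. We may assume that it is smooth.

*Step 1: Removing the corners.* Embed $B$ as a closed subset of a manifold $B^+$ without boundary of the same dimension. Extend $\Phi$, the metric, $H_0$ and $s$ to $B^+$, keeping the identity $s=\sigma(H_0)$ near the part of $B$ that lies close to $X$. After shrinking $B^+$, the map $\Phi$ is a submersion and $s$ has no zero.

There is then a closed set $A\subset B^+$ with the following properties. The set $B\setminus A$ has compact closure. Near $A$ we have $s=\sigma(H_0)$, and all critical points of $H_0$ are maxima or minima.

*Step 2: A formal locus of maxima.* The section $s_1$ is transverse to zero near $A$. Perturb it elsewhere to make it transverse everywhere, and put
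$$P=\{s_1=0,\ s_0<0\}.$$
This is a submanifold of dimension $n-1$, which near $A$ is the set of maxima of $H_0$.

Next perturb $s_2$, also near $A$, so that $v=s_2|_P$ is transverse to zero. We take both perturbations so small that $s$ still has no zero. The zero set $Q\subset P$ of $v$ has dimension $n-3$. It equals $\{s_1=s_2=0,\ s_0\le0\}$, so it is closed in $B^+$.

*Step 3: Making $P$ transverse to the leaves.* The derivative of $s_1$ is a surjection $D:TB^+|_Q\to V|_Q$ with kernel $TP|_Q$. Near $A$ its restriction to $V$ is the Hessian of $H_0$, which is negative definite. By a partition of unity there is a bundle map $D':TB^+|_Q\to V|_Q$ that equals $D$ near $A$ and is negative definite on $V$ everywhere.

The space of surjections $\mathbb R^{n+1}\to\mathbb R^2$ is $(n-2)$-connected, and $\dim Q=n-3$. Hence $D$ and $D'$ are homotopic through surjections, by a homotopy that is stationary near $A$. The kernels form a homotopy from $TP|_Q$ to a bundle transverse to $V$.

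By Theorem 2.4, an isotopy fixed near $A$ makes $P$ transverse to the leaves along $Q$. The isotopy identifies $V$ along the old and the new position of $P$, so we can carry $v$ along. Rename the images $P$, $Q$ and $v$, and discard the points where $P$ is not transverse to the leaves. The situation is now as follows:

- $P$ is transverse to the leaves, and near $A$ it is the set of maxima of $H_0$;
- $v$ is a section of $V|_P$ whose zero set $Q$ is closed in $B^+$.

*Step 4: An Igusa function.* The exponential map of the leaves gives a tubular neighborhood of $P$, with a retraction $\varrho$ onto $P$ along the leaves. Let $g$ be minus the squared distance to $P$ within the leaves. Choose a cutoff function $\chi$ on $P$ that equals $1$ near $A\cap P$ and is supported where $P$ consists of maxima of $H_0$. The function
$$(\chi\circ\varrho)H_0+(1-\chi\circ\varrho)g$$
has maxima along $P$ and agrees with $H_0$ near $A\cap Q$.

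We thus obtain a function $f_1$ near the closed set $A\cup Q$ that equals $H_0$ near $A$. On a small closed neighborhood $N$ of $A\cup Q$, and near it, $f_1$ has only maxima and minima, and its maxima lie in $P$. Since $v\neq0$ on $P\setminus Q$, the function $f_1$ is framed away from $Q$.

Apply Theorem 2.3 to the foliated manifold $B^+\setminus(A\cup Q)$ and its closed subset $N\setminus(A\cup Q)$. The result extends by $f_1$ over $A\cup Q$. This gives an Igusa function $f$ on $B^+$ that equals $H_0$ near $A$.

*Step 5: Transversality.* The degenerate critical points of $f|_B$ form a compact set. Choose compactly supported functions $u_1,\dots,u_m$ whose leafwise gradients span $V$ on a neighborhood $O$ of this set. For small $\tau\in\mathbb R^m$, the function $f_\tau=f+\sum\tau_iu_i$ is still an Igusa function on $B$, and its degenerate critical points lie in $O$. By Sard's theorem, for almost every $\tau$ the restriction of $\nabla f_\tau$ to each stratum of $B$ is transverse to zero in $O$.

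Fix such a $\tau$. As $f_\tau=H_0$ outside a compact subset of $B$, it defines a smooth invariant function $H$ on $M$ that equals $H_0$ near $X$. By Lemma 3.5, every singular point of $(\Phi,H)$ is nondegenerate or parabolic. Critical points are isolated in their leaves, so the singular set has measure zero. ∎

This completes the proof of Theorem 1.1.

### 5.4. Low dimensions

The space $S_2/T$ is a manifold with corners of dimension $n-2$, and the sphere bundle of $W$ has fiber $S^2$. So (II) can be solved for every proper coloring if $n\le4$.

The sphere bundle of $\mathbb R\oplus V\oplus V$ has fiber $S^4$, and $\dim B=n+1$. So (III) can always be solved if $n\le3$.

If $n=4$, the only obstruction to (III) lies in
$$H^5_c(B;\mathbb Z)\cong H_0(B,\partial B;\mathbb Z),$$
which vanishes when $\partial B\neq\emptyset$. A fiber of $\Phi$ with more than one orbit contains ordinary points. If it lies over the boundary of $\Phi(M)$, these points belong to $\partial B$ by (2.1).

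This proves cases (1) and (2) of Theorem 1.2. Together with Example 4.5, it also proves the last statement of Theorem 1.3.

## 6. Projective complexity one spaces

We now assume case (3) of Theorem 1.2 and fix a proper coloring $c$. We will verify (III) through the following observation.

**Lemma 6.1.** *Let $H_0$ be elliptic along $X$. If $V$ is trivial along the maxima of $H_0$ near $X$, then* (III) *has a solution.*

*Proof.* Let $v$ be a section of $V$ that does not vanish at these maxima. Near $X$, deform $\sigma(H_0)$ linearly to $(\Delta H_0,\nabla H_0,v)$, then to $(1,\nabla H_0,v)$, and then to $(1,0,0)$. No zero occurs. ∎

If $S=\emptyset$, we color all of $E$ by $\min$. Then there are no maxima near $X$, and the lemma applies. So we assume $S\ne\emptyset$.

### 6.1. The rational quotient

The following description is standard. We include the argument for completeness.

**Lemma 6.2.** *There is an invariant holomorphic map $\pi:M\setminus S\to\mathbb{CP}^1$ with the following property. Near each orbit there are holomorphic coordinates $(u,z)\in(\mathbb C^*)^r\times\mathbb C^k$ in which $T$ acts as the subtorus annihilated by $(\eta,\xi)$, and $\pi=\varphi(u^\eta z^\xi)$ for an injective holomorphic map $\varphi$. At a short point, $\varphi$ is a Möbius transformation.*

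*Proof.* By Rosenlicht's theorem [Ro], there is an invariant rational map $\pi$ to a smooth projective curve that separates the $T_{\mathbb C}$-orbits in a dense Zariski open set. The holomorphic slice theorem [Sj] gives the coordinates, on a $T_{\mathbb C}$-invariant neighborhood.

Where all $z_j\ne0$, the level sets of $m=u^\eta z^\xi$ are the orbits. So $\pi=\varphi(m)$ there, with $\varphi$ holomorphic and injective off a finite set. Since $\pi$ is regular at generic points of each divisor, $\varphi$ extends over the values $0$ and $\infty$ of $m$ wherever they occur. A holomorphic map of curves that is injective off a finite set is injective. Near a short point $m$ takes all values in $\mathbb{CP}^1$, so the curve is $\mathbb{CP}^1$. ∎

We note three consequences.

- The map $\pi$ is constant on each branch and locally constant on $E$. So $\pi(E)$ is finite, and we may assume $\infty\notin\pi(E)$.
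- At an ordinary point, $d\pi$ is nonzero, and it vanishes on the complex orbit and on the nontrivial weight spaces. So it gives an isomorphism $V\cong\pi^*T\mathbb{CP}^1$.
- At a point of $S_2$, the map $\pi$ identifies the lines in the two-dimensional weight space with the points of $\mathbb{CP}^1$.

**Lemma 6.3.** *Let $H$ be elliptic at the short point $p$. Then $\pi$ has a limit $g_H(p)$ as one approaches $p$ through maxima of $H$. Moreover:*

1. *if $p$ has a branch of maxima, $g_H(p)$ is the value of $\pi$ on that branch;*
2. *if $p$ has a branch of minima, $g_H(p)$ differs from the value of $\pi$ on that branch;*
3. *if $p\in S_2$, then $g_H(p)$ is the maximal line of $q_p(H)$.*

*Proof.* Let $z'_j$ be the coordinates of an $H$-chart. Choose the order and sign of $\xi$ in Lemma 6.2 so that $z_j$ and $z_j'$ have the same weight for $G$. By Lemma 3.2, the maxima are the points outside $S$ where $z_j'=0$ for some $j$ with $\xi_j<0$. Fix such a $j$.

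Every $T$-orbit in the chart meets the set $\{u\in\mathbb R_{>0}^r\}$, on which $z_j'$ is a smooth $G$-equivariant function. Every monomial with the weight of $z_j$ is divisible by $z_j$ or by $z^{\xi^+}\bar z^{\,\xi^--e_j}$. Smooth equivariant maps are generated by polynomial ones over the smooth invariants [Po]. Hence
$$z_j'=A_1z_j+A_2\,z^{\xi^+}\bar z^{\,\xi^--e_j}$$
with smooth functions $A_1$ and $A_2$. Since $dz_j'\neq0$ at $p$, we have $A_1(p)\ne0$ if $d\ge3$, and $(A_1,A_2)(p)\neq0$ if $d=2$.

Multiply the equation $z_j'=0$ by $z^{\xi^--e_j}$. Outside $S$ this gives
$$[z^{\xi^+}:z^{\xi^-}]=\big[A_1:-A_2|z^{\xi^--e_j}|^2\big].$$
If $|\xi^-|\ge2$, the right side tends to $[1:0]$ for every $j$, and this is the value on $E^-$. If $|\xi^-|=1$, there is only one $j$, and the limit is $[A_1(p):-A_2(p)]$. For $d\geq3$ the limit differs from $[0:1]$, which is the value on $E^+$. For $d=2$ it is the line $dz_j'=0$, which is the maximal line. ∎

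### 6.2. Proof of Theorem 1.2(3)

Let $E_{\max}$ be the set of exceptional points of color $\max$. Consider the compact spaces
$$Y=(S\cup E_{\max})/T,\qquad Y'=Y\setminus(S_2/T).$$
Suppose that $H$ is elliptic along $X$ and induces $c$. The closure of its set of maxima meets $X$ in $S\cup E_{\max}$. By Lemma 6.3, $\pi$ extends continuously to this closure, and so it defines a map $g_H:Y\to\mathbb{CP}^1$. For $H_c$ we obtain in the same way a map $g$ defined on a neighborhood of $Y'$ in $Y$.

*Step 1: The map $g|_{Y'}$ is null-homotopic.* Let $Y_{\max}$ be the closure of $E_{\max}/T$. On it, $g$ takes its values in the finite set $\pi(E)\subset\mathbb C$.

For $\kappa\in\pi(E)$, let $Y_\kappa$ consist of the short orbits that have a branch of minima on which $\pi=\kappa$. These sets are compact and pairwise disjoint, and together with $Y_{\max}$ they cover $Y'$. By Lemma 6.3(2), $g$ maps $Y_\kappa$ into the affine line $\mathbb{CP}^1\setminus\{\kappa\}$.

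On $Y_\kappa\cap Y_{\max}$ the function $g-\kappa$ takes finitely many nonzero values, so it has a continuous logarithm. Extend this logarithm to a function $h:Y_\kappa\to\mathbb C$ by Tietze's theorem. The straight-line homotopy in $\mathbb{CP}^1\setminus\{\kappa\}$ deforms $g$ to $\kappa+e^h$ and is stationary on $Y_\kappa\cap Y_{\max}$. Doing this for all $\kappa$ deforms $g|_{Y'}$ to a map into $\mathbb C$.

*Step 2: Solving* (II). By Borsuk's homotopy extension theorem, $g|_{Y'}$ extends to a null-homotopic map $\tilde g:Y\to\mathbb{CP}^1$. The maps $\tilde g$ and $g$ are close near $Y'$, so we can deform $\tilde g$ along short geodesics until it agrees with $g$ there.

By Lemma 6.3(3), $\tilde g$ is the maximal line of a continuous nowhere vanishing section of $W$ that equals $q(H_c)$ outside a compact set. A smooth approximation of this section solves (II). For the function $H_0$ given by Proposition 4.4, the map $g_{H_0}$ is homotopic to $\tilde g$, hence null-homotopic.

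*Step 3: Solving* (III). The pullback of $T\mathbb{CP}^1$ by the extension of $\pi$ is trivial on $Y$. It is therefore trivial on a neighborhood of $Y$ in the closure of the set of maxima, taken in $M/T$. Since $V\cong\pi^*T\mathbb{CP}^1$, Lemma 6.1 applies, and Theorem 1.1 completes the proof. ∎

## 7. Examples where the graph is not enough

### 7.1. An equivariant bundle

The following construction is a topological version of Klyachko's description of toric vector bundles [Kl], with a filtration that varies along the boundary divisor.

Let $\psi:\mathbb{CP}^3\to\Pi$ be the moment map of the standard action of $T_0=(S^1)^3$, and let
$$D=\psi^{-1}(\partial\Pi)=\{x_0x_1x_2x_3=0\}.$$
Lift the action to $\mathcal L=\mathcal O(8)$ so that the section $\varsigma=(x_0x_1x_2x_3)^2$ is invariant, and choose an invariant Hermitian metric on $\mathcal L$.

Fix an interior point $o\in\Pi$ and a smooth map $\ell:\Pi\setminus\{o\}\to\mathbb{CP}^1$ that has degree one on spheres around $o$. Through $\psi$, we regard $\ell$ as a line subbundle of the trivial bundle $\mathbb C^2$. Glue the bundles
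$$\mathbb C^2\ \text{ over }\ \mathbb{CP}^3\setminus D\qquad\text{and}\qquad(\ell\otimes\mathcal L)\oplus\ell^\perp\ \text{ over }\ \mathbb{CP}^3\setminus\psi^{-1}(o)$$
by the map that is multiplication by $\varsigma/|\varsigma|$ on $\ell$ and the identity on $\ell^\perp$. The result is an equivariant Hermitian bundle $\mathcal E$ of rank two.

At a point of $D$, let $\chi_1,\dots,\chi_j$ be the weights of the stabilizer on the normal coordinates. The stabilizer acts trivially on $\ell^\perp$, and with weight $2\chi_1+\dots+2\chi_j$ on $\ell\otimes\mathcal L$.

An invariant unitary connection gives almost complex structures on $\mathbb P(\mathcal E)$ and $\mathbb P(\mathcal E\oplus\mathbb C)$. Minimal coupling with small fibers gives invariant symplectic forms that tame them (see [MS, Chapter 6]). Both manifolds are simply connected, so symplectic torus actions on them are Hamiltonian.

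### 7.2. Failure of (III) in dimension eight

Let $M=\mathbb P(\mathcal E)$ with the action of $T_0$. The action is free over the complement of $D$. Over $D$ we have:

- $\xi=(2,\dots,2,-1)$ at the point $\ell^\perp$;
- $\xi=(2,\dots,2,1)$ at the point $\ell\otimes\mathcal L$;
- $\xi=(2,\dots,2)$ at all other points.

So $X$ is the preimage of $D$, the set $S$ is the section $\ell^\perp$ over $D$, and $S_2$ is empty. The graph $\Gamma$ is a single vertex without edges. Thus (I) and (II) can be solved.

We have $B=\operatorname{int}\Pi\times\mathbb{CP}^1$. Over $M\setminus X$, the tangent bundle is equivariantly isomorphic both to $(\mathfrak t\otimes\mathbb C)\oplus V$ and to $(\mathfrak t\otimes\mathbb C)\oplus T\mathbb{CP}^1$. Hence the Euler class of $V$ is pulled back from that of $T\mathbb{CP}^1$.

Let $H_0$ be elliptic along $X$. Replacing $H_0$ by $-H_0$ changes $\sigma(H_0)$ only by a sign, so we may assume that $E$ consists of maxima. Then there are no minima near $E$. In an $H_0$-chart at a short point, the closure of the set of minima is the hyperplane $z_j=0$ for the index $j$ with $|\xi_j|=1$. The corresponding weight space is tangent to the fiber of $M\to\mathbb{CP}^3$. So over a neighborhood of $D$, the closure of the set of minima is the graph of a smooth invariant section that equals $\ell^\perp$ on $D$.

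Let $\Pi'\subset\operatorname{int}\Pi$ be a smooth ball whose boundary is close to $\partial\Pi$. The minima over $\partial\Pi'$ form a sphere $\Sigma\subset B$. It is the graph of a map homotopic to $\ell^\perp$, which has degree $\pm1$. Therefore $V$ has Euler number $\pm2$ on $\Sigma$.

Suppose that $(s_0,s_1,s_2)$ solves (III), and take $\Pi'$ so large that this section equals $\sigma(H_0)$ near $\partial\Pi'\times\mathbb{CP}^1$. Make a small generic perturbation that leaves $s_0$ and $s_1$ unchanged near this boundary. Then
$$\{s_1=s_2=0,\ s_0>0\}\cap(\Pi'\times\mathbb{CP}^1)$$
is a compact oriented one-manifold. Its boundary is the zero set of $s_2|_\Sigma$, whose signed count is $\pm2$. This is impossible, which proves Theorem 1.3(2).

### 7.3. Failure of (II) in dimension ten

Let $M=\mathbb P(\mathcal E\oplus\mathbb C)$ with the action of $T_0\times S^1$, where the circle acts on $\mathcal E$ by scalars. Over $D$, the three points $\mathbb C$, $\ell^\perp$ and $\ell\otimes\mathcal L$ have the vectors
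$$(2,\dots,2,-1,1),\qquad(2,\dots,2,-1,0),\qquad(2,\dots,2,1,0).$$
The vectors of the other points over $D$ are restrictions of these. Away from $D$, the only points that are not ordinary lie on the zero section $\mathbb P(\mathbb C)\cong\mathbb{CP}^3$, and they belong to $S_2$. So no short point has two branches, $\Gamma$ has no edges, and (I) can be solved.

Suppose that (II) has a solution, and let $H_0$ be the resulting function. The maximal lines of $q(H_0)$ form an invariant line subbundle of $\mathcal E$ over $\mathbb{CP}^3\setminus D$. Equivalently, they define a continuous map $\operatorname{int}\Pi\to\mathbb{CP}^1$.

In an $H_0$-chart at a point of the zero section over $D$, the zero section is the intersection of two coordinate hyperplanes, and the maximal line is one of the two normal axes. So the subbundle extends continuously over $D$. There it is invariant under the stabilizers, so at each point it equals $\ell\otimes\mathcal L$ or $\ell^\perp$. Since $D$ is connected, the same alternative holds throughout.

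Hence the map $\operatorname{int}\Pi\to\mathbb{CP}^1$ has degree $\pm1$ on a sphere close to $\partial\Pi$. This is impossible, because it extends over the enclosed ball. Together with Examples 4.6 and 4.7, this completes the proof of Theorem 1.3. ∎
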